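\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\inbox}[1]{\par\medskip\noindent
  \fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}
\newcommand{\stmt}[3]{\inbox{\begin{#1}\label{#2}\rm #3\end{#1}}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bF}{\overline{F}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\bphi}{\overline{\phi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_r}
\newcommand{\nr}[1]{\|#1\|_r}

\title{Solution of monotone inclusions using evaluations of fixed
relative accuracy and its optimal complexity}
\author{Claude}
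\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm with dynamic accuracy is described for Lipschitz monotone
inclusions, a class containing convex-concave min-max problems. It accepts
operator values whose error is any fixed fraction $\alpha<1$ of the computed
residual. With $p=\pi/(2\arccos\alpha)$, a residual of at most $\epsilon$ is
obtained in $O(\epsilon^{-p})$ evaluations, up to logarithmic factors. For
strongly monotone problems with condition number $\kappa$, a variant needs
$O(\kappa^p\log(\kappa/\epsilon))$ evaluations. The exponent $p$ is shown to be
optimal for every $\alpha$, even for randomized methods and quadratic min-max
problems. It also follows that the linear rate of exact methods can be retained,
in order, if and only if $\alpha=O(1/\log\kappa)$. The best previous guarantee
required $\alpha=O(\kappa^{-1/2})$.
\end{abstract}

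\section{Introduction}

This paper is concerned with finding $x\in\R^n$ such that
\begin{equation}\label{prob}
0\in F(x)+B(x),
\end{equation}
where $F:\R^n\to\R^n$ is Lipschitz continuous with constant $L$, where $B$ is a
maximal monotone operator with an inexpensive resolvent, and where $F+B$ is
monotone. We call $x$ an $\epsilon$-approximate solution if
\begin{equation}\label{resid}
\phi(x):={\rm dist}\big(0,F(x)+B(x)\big)\le\epsilon .
\end{equation}
Instances include monotone equations ($B=0$), variational inequalities,
convex-concave min-max problems, monotone games and the computation of fixed
points of nonexpansive maps \cite{BC,FP}.

The cost of solving \eqref{prob} with exact values of $F$ is well understood.
If a solution lies within distance $R$ of the starting point, the optimal
dimension-free number of evaluations is of order $LR/\epsilon$ \cite{Diak,YR}.
If the operator is $\mu$-strongly monotone and $\kappa=L/\mu$, it is of order
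$\kappa|\log\epsilon|$, which the extragradient method attains
\cite{Korp,Tseng,ZHZ}.

Values of $F$ are however often produced by an inner solver, by finite
differences, by compression or in low precision. A standard model for the
resulting errors, due to Polyak \cite{Polyak}, is that one obtains a vector
$\tF(x)$ with
\begin{equation}\label{polyak}
\|\tF(x)-F(x)\|\le\alpha\|F(x)\|,\qquad\alpha\in(0,1),
\end{equation}
the error being otherwise arbitrary. In minimization, $-\tF(x)$ remains a
descent direction, and every $\alpha<1$ allows convergence. Problem
\eqref{prob} has no objective function to decrease, and its usual substitute,
the distance to a solution $x_*$, is easily defeated. If $F$ is a scaled
rotation about $x_*$ with constants $L$ and $\mu$, then
$\tF(x)=F(x)-\alpha L(x-x_*)$ satisfies \eqref{polyak}, and $-\tF(x)$ points
away from $x_*$ everywhere as soon as $\alpha>1/\kappa$.

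How large $\alpha$ may be, and at what cost, was asked by Vasin et al.\
\cite{Vasin}, whose work is the closest to ours. They prove that gradient
descent-ascent converges linearly if $\alpha<1/\kappa$, that this threshold is
exact for that method, and that the extragradient method keeps its optimal
complexity if $\alpha=O(\kappa^{-1/2})$.\footnote{The last result only needs
strong monotonicity with respect to $x_*$. We use monotonicity between all pairs
of points.} We know of no dimension-free guarantee beyond this range. Related
analyses let the relative errors vanish \cite{Rock,Diak,AKW}, correct the step
with an exact operator value \cite{SS}, assume unbiased errors \cite{CL}, or
bound a gap function instead of the residual \cite{JNT}. On the negative side,
Vasin and Gasnikov \cite{VG} recently obtained a lower bound under
\eqref{polyak} for linear-span methods in strongly convex minimization.

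Our algorithm sets its tolerances with the dynamic accuracy technique used by Gratton, Simon and
Toint \cite{GST} for nonconvex composite minimization (see also
\cite{BGMT,Carter}). There, a step is computed with a known absolute tolerance
and is retained only if this tolerance is small \emph{relative to a computed
measure of progress}. Otherwise, either both are small enough to certify
optimality, or the tolerance is tightened. We combine this technique with an
averaging of the past iterates, for which relative errors can be controlled over
the whole run although they cannot be controlled step by step. Writing
\begin{equation}\label{pdef}
p(\alpha):=\frac{\pi}{2\arccos\alpha},
\end{equation}
so that $p(0)=1$, $p(1/2)=3/2$ and $p(1/\sqrt2)=2$, we obtain three results.
\begin{itemize}
\item For every $\alpha<1$, problem \eqref{prob} can be solved in
$O((LR/\epsilon)^{p(\alpha)})$ evaluations, up to logarithmic factors. No
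absolute accuracy finer than a fixed multiple of $\epsilon$ is requested.
\item In the strongly monotone case,
$O(\kappa^{p(\alpha)}\log(2\kappa LR/\epsilon))$ evaluations suffice.
\item Under \eqref{polyak}, every deterministic or randomized method needs
$\Omega((LR/\epsilon)^{p(\alpha)})$ and
$\Omega(\kappa^{p(\alpha)}\log(\mu R/\epsilon))$ evaluations in these two cases.
\end{itemize}

The algorithm is stated in Section~\ref{algo-s}, and the inequalities on which
it rests are proved in Section~\ref{props-s}. Section~\ref{compl-s} bounds its
complexity, and Section~\ref{variant-s} sharpens the bound for strongly monotone
problems. The lower bounds are the subject of Section~\ref{lower-s}.
Section~\ref{discuss-s} examines limited accuracy and other consequences, and
Section~\ref{concl-s} concludes.

\section{The Fractional Averaging Algorithm using Dynamic Accuracy}
\label{algo-s}

We suppose that, given a point $y$ and a tolerance $\varepsilon$, we can compute
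$\bF(y,\varepsilon)$ such that
\begin{equation}\label{oracle}
\|\bF(y,\varepsilon)-F(y)\|\le\varepsilon,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. The case where only \eqref{polyak} is
available is covered in the second comment below.

The averaging weights come from the binomial series. For $\gamma\in(0,1]$,
\begin{equation}\label{binom}
(1-z)^\gamma=1-\sum_{j\ge1}c_j^{(\gamma)}z^j,\qquad
c_1^{(\gamma)}=\gamma,\qquad
c_{j+1}^{(\gamma)}=\frac{j-\gamma}{j+1}\,c_j^{(\gamma)},
\end{equation}
and these coefficients are nonnegative, nonincreasing and sum to one. Given
parameters
\begin{equation}\label{params}
\beta\in(0,1),\quad\tau\in(0,\tfrac12],\quad\lambda\in[0,\beta],\quad
\sigma\in[0,\tau^\beta-\lambda\tau],
\end{equation}
we set $r=1-\tau$ and
\begin{equation}\label{Pi}
\Pi(\omega):=\omega^\beta-\lambda\omega-\sigma,\qquad
\Pi(1-rz)=:w_0-\sum_{j\ge1}w_jz^j .
\end{equation}
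Complex powers are always principal. Thus $w_0=1-\lambda-\sigma$,
$w_1=(\beta-\lambda)r$ and $w_j=c_j^{(\beta)}r^j$ for $j\ge2$. Since
$\Pi(\tau)\ge0$, we have $w_0\ge\sum_{j\ge1}w_j>0$.

\inbox{{\bf Algorithm 2.1: The FADA Algorithm}
\begin{description}
\item[Step 0: Initialization.] The data are $x_0$, $L$, a target $\epsilon>0$, a
relative accuracy $\alpha\in(0,1)$, a stepsize $\eta>0$ and parameters
satisfying \eqref{params}. Define
$\varepsilon_{\min}=\alpha\epsilon/(\sqrt2+\alpha)$ and choose
$\varepsilon_0\ge\varepsilon_{\min}$. Set $\varepsilon=\varepsilon_0$,
$x_{-1}=x_0$ and $k=1$.
\item[Step 1: Averaging and prediction.] Set
\begin{equation}\label{zy}
z_k=x_0+\sum_{j=1}^{k-1}\frac{w_j}{w_0}(x_{k-j}-x_0),\qquad
y_k=2x_{k-1}-x_{k-2}.
\end{equation}
\item[Step 2: Step calculation.] Compute $\bF_k=\bF(y_k,\varepsilon)$ and
\begin{equation}\label{step}
x_k=\Big(I+\frac{\eta}{w_0}B\Big)^{-1}\Big(z_k-\frac{\eta}{w_0}\bF_k\Big),
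\qquad g_k=\frac{w_0}{\eta}(z_k-x_k),
\end{equation}
together with $\bphi_k=\big(\|g_k\|^2+L^2\|x_k-y_k\|^2\big)^{1/2}$.
\item[Step 3: Termination test.] If $\sqrt2\,\bphi_k+\varepsilon\le\epsilon$,
stop and return $x_k$.
\item[Step 4: Accuracy test.] If $\varepsilon\le\alpha\bphi_k$, declare iteration
$k$ \emph{completed}, replace $k$ by $k+1$ and go to Step~1. Otherwise replace
$\varepsilon$ by $\max\{\varepsilon/2,\varepsilon_{\min}\}$ and return to Step~2.
\end{description}}

\noindent
Some remarks may help in reading this statement.
\begin{enumerate}
\item Steps~3 and~4 adapt the accuracy loop of \cite{GST}, in its version with
nonincreasing tolerances. The tolerance is compared with a residual that involves
$B$ and is only known once the step is computed. This matters because $F$ itself
need not vanish at a solution.
\item Suppose that $B=0$ and that only values satisfying \eqref{polyak} are
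available. Expanding the squares shows that \eqref{polyak} is equivalent to
\begin{equation}\label{carter}
\|\bF(x)-F(x)\|\le\alpha\|\bF(x)\|,\qquad\mbox{where }\bF=\tF/(1-\alpha^2).
\end{equation}
We then take $\bF_k=\bF(y_k)$ and $\varepsilon=\alpha\|\bF_k\|$ in Step~2. As
$g_k=\bF_k$, the test of Step~4 always succeeds. All iteration bounds below
therefore apply to this case, with one evaluation per iteration.
\item The point $z_k$ is a convex combination of all earlier iterates. For
$\lambda=\sigma=0$, the difference $x_k-z_k$ is a damped Gr\"unwald--Letnikov
derivative of order $\beta$ \cite{Lubich}, and $x_0$ keeps a positive weight, as
in Halpern's iteration \cite{Halpern}. Evolution equations with such derivatives
and monotone nonlinearities are classical \cite{Grip}. The prediction $y_k$ is
that of Malitsky \cite{Mal}.
\end{enumerate}

\section{Properties of the FADA algorithm}\label{props-s}

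The following assumptions are in force until the end of Section~\ref{variant-s}.
\begin{description}
\item[AS.1.] $F$ is $L$-Lipschitz continuous on $\R^n$ and $B$ is maximal
monotone.
\item[AS.2.] For some $\mu\in[0,L]$, we have $(u-u')^T(x-x')\ge\mu\|x-x'\|^2$
whenever $u\in F(x)+B(x)$ and $u'\in F(x')+B(x')$.
\item[AS.3.] Problem \eqref{prob} has a solution $x_*$ with $\|x_0-x_*\|\le R$,
and $\epsilon\le LR$.
\end{description}
By \eqref{step}, $g_k-\bF_k\in B(x_k)$. Hence
\begin{equation}\label{udef}
u_k:=F(x_k)+g_k-\bF_k\in F(x_k)+B(x_k),\qquad
\|u_k-g_k\|\le L\|x_k-y_k\|+\varepsilon .
\end{equation}
We begin with the accuracy loop.

\stmt{lemma}{loop-l}{If the algorithm returns $x_k$, then $\phi(x_k)\le\epsilon$.
Every completed iteration satisfies
\begin{equation}\label{completed}
\|\bF_k-F(y_k)\|\le\alpha\bphi_k\qquad\mbox{and}\qquad\bphi_k>\epsilon/3 .
\end{equation}
The number of evaluations exceeds the number of iterations by at most
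$\lceil\log_2(\varepsilon_0/\varepsilon_{\min})\rceil$.}

\begin{proof}
From \eqref{udef},
$\phi(x_k)\le\|g_k\|+L\|x_k-y_k\|+\varepsilon\le\sqrt2\,\bphi_k+\varepsilon$,
which gives the first claim. At a completed iteration,
$\varepsilon\le\alpha\bphi_k$ and
$\epsilon<\sqrt2\,\bphi_k+\varepsilon\le3\bphi_k$. Finally, a return to Step~2
requires
$\epsilon<\sqrt2\,\bphi_k+\varepsilon<(\sqrt2/\alpha+1)\varepsilon$, that is
$\varepsilon>\varepsilon_{\min}$, and the tolerance is never increased.
\end{proof}

It remains to count the completed iterations. Suppose that iterations
$1,\dots,N$ are completed. We regard $g=(g_k)_{k=1}^N$, and likewise $u$, $x-y$
and $\bphi$, as single objects, and we also define
\[
\xi_k=x_k-x_*,\qquad f_k=F(x_k)-F(x_*),\qquad\one=(1,\dots,1).
\]
Sequences indexed by $1,\dots,N$ are given the inner product
$\ip{a}{b}=\sum_{k=1}^Nr^{1-k}a_k^Tb_k$, with norm $\nr{\cdot}$, and a star
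denotes the corresponding adjoint. By \eqref{completed},
\begin{equation}\label{lowphi}
\nr{\bphi}\ge\frac{\epsilon}{3}\nr{\one},\qquad
\nr{\one}\ge r^{(1-N)/2}\ge e^{\tau(N-1)/2},
\end{equation}
so our aim is an upper bound on $\nr{\bphi}$.

Let $S$ be the delay, given by $(Sa)_1=0$ and $(Sa)_k=a_{k-1}$, and let
$A=I-rS$. If $G$ is analytic in the open right half-plane and real on the positive
axis, $G(A)$ is defined by the Taylor series of $G$ at $1$. This series is finite
because $S^N=0$, and $(G_1G_2)(A)=G_1(A)G_2(A)$.

Our next result says that monotonicity and Lipschitz continuity survive the
application of $A^\gamma$. It is an inequality of the Zames--Falb type
\cite{ZF,WB}; see \cite{LRP} for the use of such inequalities in optimization.

\stmt{lemma}{mono-l}{For every $\gamma\in(0,1]$,
\[
\ip{A^\gamma u}{A^\gamma\xi}\ge\mu\nr{A^\gamma\xi}^2
\qquad\mbox{and}\qquad
\nr{A^\gamma f}\le L\nr{A^\gamma\xi}.
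\]}

\begin{proof}
Write $c_j=c_j^{(\gamma)}$, so that
$(A^\gamma a)_k=a_k-\sum_{j=1}^{k-1}c_jr^ja_{k-j}$. Then
$\ip{A^\gamma a}{A^\gamma b}=\sum_{i,j}M_{ij}a_i^Tb_j$ for a symmetric matrix
$M$. For $i<j$,
\[
M_{ij}=r^{1-i}\Big(-c_{j-i}+\sum_{l=1}^{N-j}c_{j-i+l}\,c_l\,r^l\Big)\le0,
\]
since $c_{j-i+l}\le c_{j-i}$ and $\sum_lc_l=1$. The sequence $q=A^\gamma\one$ is
nonnegative and nonincreasing, and therefore
\[
(M\one)_i=r^{1-i}\Big(q_i-\sum_{l=1}^{N-i}c_l\,q_{i+l}\Big)\ge0 .
\]
Consequently all coefficients are nonnegative in the identity
\[
\ip{A^\gamma a}{A^\gamma b}
=\sum_{i<j}(-M_{ij})(a_i-a_j)^T(b_i-b_j)+\sum_i(M\one)_i\,a_i^Tb_i .
\]
The two claims follow by applying AS.2 and AS.1, respectively, to the pairs
$(x_i,x_j)$ and $(x_i,x_*)$.
\end{proof}

Functions of $A$ will be estimated on the circle
$\calC=\{\omega\in\mathbb{C}:|\omega-1|=\sqrt r\}$. Direct calculation shows that
its points satisfy
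\begin{equation}\label{circle}
|\arg\omega|<\frac\pi2,\quad|\omega|^2\le2\re\omega,\quad|\omega|\le2,\quad
|\omega|\le2|\omega|^\beta,\quad
\Big|\frac{\omega-\tau}{r}\Big|=\frac{|\omega|}{\sqrt r}\le\sqrt2\,|\omega| .
\end{equation}
The last relation is useful because $I-S=(A-\tau I)/r$.

\stmt{lemma}{pars-l}{For every sequence $s$, there is a nonnegative measure
$\nu_s$ on $\calC$, of total mass $\nr{s}^2$, such that, for every $G$ as above,
\[
\ip{G(A)s}{s}=\int\re G\,d\nu_s,\qquad
\max\big\{\nr{G(A)s}^2,\nr{G(A)^*s}^2\big\}\le\int|G|^2\,d\nu_s .
\]}

\begin{proof}
Put $\tilde s_k=r^{(1-k)/2}s_k$ for $1\le k\le N$ and $\tilde s_k=0$ for the other
integers. This is an isometry into $\ell_2(\mathbb{Z})$. It turns $G(A)$ into the
convolution with symbol $G(1-\sqrt re^{it})$, followed by restriction to
$\{1,\dots,N\}$, and $G(A)^*$ into the same operation with the conjugate symbol.
Restriction does not increase norms and does not change inner products with
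$\tilde s$. The claims follow from Parseval's identity, $\nu_s$ being the image of
$\|\sum_k\tilde s_ke^{ikt}\|^2dt/(2\pi)$ on $[0,2\pi]$ under
$t\mapsto1-\sqrt re^{it}$.
\end{proof}

We now come to the central estimate, which replaces the descent property of
minimization. It states that the values of a monotone operator cannot cancel a
fractional derivative of its argument. The first part combines
Lemma~\ref{mono-l} with a special case of Kato's inequality for fractional powers
of accretive operators \cite{Kato}, which we obtain directly from
Lemma~\ref{pars-l}.

\stmt{lemma}{key-l}{Let $E=\nr{A^\beta\xi+\eta(u-\mu\xi)}$. Then
\[
\cos\Big(\frac{\beta\pi}{2}\Big)\nr{A^\beta\xi}\le E
\qquad\mbox{and}\qquad\nr{A^2\xi}\le4E .
\]}

\begin{proof}
For $\gamma\in(0,1]$, let $s=A^\gamma\xi$ and
$\Theta=(\int|\omega|^{2\gamma}d\nu_s)^{1/2}$. Lemma~\ref{pars-l} gives
$\nr{A^{2\gamma}\xi}\le\Theta$ and $\nr{(A^\gamma)^*s}\le\Theta$. Using
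Lemma~\ref{mono-l} and then the Cauchy--Schwarz inequality,
\[
\int\re\omega^\beta\,d\nu_s=\ip{A^\beta s}{s}
\le\ip{A^\gamma\big(A^\beta\xi+\eta(u-\mu\xi)\big)}{s}\le E\Theta .
\]
Take $\gamma=\beta/2$. Since $\re\omega^\beta\ge\cos(\beta\pi/2)|\omega|^\beta$ on
$\calC$, we get $\cos(\beta\pi/2)\Theta\le E$, and the first claim follows. Now
take $\gamma=1$. By \eqref{circle},
$\re\omega^\beta\ge|\omega|^\beta\cos(\arg\omega)\ge\frac12\re\omega
\ge\frac14|\omega|^2$. Hence $\Theta\le4E$, which is enough for the second.
\end{proof}

We close the section by writing the iteration in this notation.

\stmt{lemma}{rec-l}{We have $|\Pi(\omega)|\le|\omega^\beta-\lambda\omega|$ on
$\calC$. Moreover,
\begin{equation}\label{rec}
\Pi(A)\xi+\eta g=a,\qquad\mbox{where}\quad
\nr{a}\le R\big(\Pi(\tau)\nr{\one}+\tau^{-1/2}\big).
\end{equation}}

\begin{proof}
Let $h(\omega)=\omega^\beta-\lambda\omega$. As $\lambda\le\beta$, the nonconstant
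Taylor coefficients of $h(1-z)$ are nonpositive, so $\re h\ge h(1-\sqrt r)$ on
$\calC$. The function $h$ is concave on $[0,1]$ with $h(0)=0$, and
$\tau/2\le1-\sqrt r\le\tau$. Hence $h(1-\sqrt r)\ge h(\tau)/2\ge\sigma/2$, and
$|h-\sigma|^2=|h|^2-\sigma(2\re h-\sigma)\le|h|^2$ on $\calC$.

Next, \eqref{zy} and \eqref{step} give
$w_0(x_k-x_0)-\sum_{j=1}^{k-1}w_j(x_{k-j}-x_0)=-\eta g_k$. This is the equation in
\eqref{rec}, with $a_k=\big(\Pi(\tau)+\sum_{j\ge k}w_j\big)(x_0-x_*)$. The bound on
$a$ holds because $0\le\sum_{j\ge k}w_j\le r^k$ and
$\sum_{k\ge1}r^{1-k}r^{2k}\le1/\tau$.
\end{proof}

\section{Worst-case evaluation complexity}\label{compl-s}

Lemma~\ref{key-l} suggests choosing $\beta$ so that $\cos(\beta\pi/2)$ is slightly
larger than $\alpha$. We select $\alpha_+\in(\alpha,1)$, put
$\chi=1-\alpha/\alpha_+$, and set
\begin{equation}\label{choice}
\beta=\frac{1}{p(\alpha_+)},\quad\eta=\frac{\chi}{32L},\quad\lambda=0,\quad
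\sigma=\eta\mu,\quad
\tau=\Big(\eta\mu+\frac{\eta(\alpha_+-\alpha)\epsilon}{36R}\Big)^{p(\alpha_+)} .
\end{equation}
Then $\cos(\beta\pi/2)=\alpha_+$, and \eqref{params} holds because $\mu\le L$ and
$\epsilon\le LR$.

\stmt{theorem}{main-t}{Under AS.1--AS.3, the FADA algorithm with the parameters
\eqref{choice} returns an $\epsilon$-approximate solution after at most
\[
2+\frac{2}{\tau}\log\Big(\frac{42R}{(\alpha_+-\alpha)\,\eta\,\epsilon\sqrt\tau}\Big)
\]
iterations. The number of evaluations of $\bF$ is larger by at most
$\lceil\log_2(\varepsilon_0/\varepsilon_{\min})\rceil$.}

\begin{proof}
Let iterations $1,\dots,N$ be completed and let $E$ be as in Lemma~\ref{key-l}.
Lemma~\ref{rec-l} gives $|\Pi(\omega)/\omega^\beta|\le1$ on $\calC$, so
$\nr{\Pi(A)\xi}\le\nr{A^\beta\xi}$ by Lemma~\ref{pars-l}. Therefore \eqref{rec} and
Lemma~\ref{key-l} yield
\begin{equation}\label{gb}
\eta\nr{g}\le\nr{a}+E/\alpha_+ .
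\end{equation}
In the same way, \eqref{circle} gives $\nr{(I-S)^2\xi}\le2\nr{A^2\xi}$. Since
$x-y=(I-S)^2\xi-(\xi_0,-\xi_0,0,\dots,0)$ and $r\ge\frac12$, we obtain
\begin{equation}\label{xyb}
\nr{x-y}\le8E+2R .
\end{equation}
Now $\Pi(A)=A^\beta-\eta\mu I$, so \eqref{rec} shows that $E=\nr{a+\eta(u-g)}$. By
\eqref{udef} and the test of Step~4,
$\|u_k-g_k\|\le\alpha\|g_k\|+2L\|x_k-y_k\|$. Inserting \eqref{gb} and \eqref{xyb},
\[
E\le\nr{a}+\alpha\Big(\nr{a}+\frac{E}{\alpha_+}\Big)+\frac{\chi}{16}(8E+2R)
\le2\nr{a}+\Big(1-\frac\chi2\Big)E+\frac{\chi R}{8},
\]
whence $E\le4\nr{a}/\chi+R/4$. We use \eqref{gb} and \eqref{xyb} once more, with
$\alpha_+\chi=\alpha_+-\alpha$, to find
\[
\eta\nr{\bphi}\le\eta\nr{g}+\eta L\nr{x-y}
\le\nr{a}+\frac{5E}{4\alpha_+}+\frac{R}{16}
\le\frac{6\nr{a}+R}{\alpha_+-\alpha}.
\]
As $\Pi(\tau)=\eta(\alpha_+-\alpha)\epsilon/(36R)$, the bound in \eqref{rec} gives
\[
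\nr{\bphi}\le\frac\epsilon6\nr{\one}+\frac{7R}{(\alpha_+-\alpha)\eta\sqrt\tau}.
\]
Comparison with \eqref{lowphi} shows that
$e^{\tau(N-1)/2}\le42R/((\alpha_+-\alpha)\eta\epsilon\sqrt\tau)$. This bounds $N$.
Adding the final iteration and invoking Lemma~\ref{loop-l} ends the proof.
\end{proof}

Two choices of $\alpha_+$ are of particular interest.

\stmt{corollary}{main-c}{Let $K=LR/\epsilon$. For suitable $\alpha_+$, the number
of iterations is
\begin{enumerate}
\item[(i)] $O\big(K^{p(\alpha)}\log^{2p(\alpha)+1}(2K)\big)$, with a constant
depending only on $\alpha$;
\item[(ii)] $O\big(\kappa^{1+2\alpha}\log(2\kappa K)\big)$, with an absolute
constant, if $\mu>0$ and $\alpha\le\frac14$.
\end{enumerate}}

\begin{proof}
For (i), take $\alpha_+=\alpha+(1-\alpha)/\log(e^2K)$. Then
$\alpha_+\le(1+\alpha)/2$, so that $p(\alpha_+)=p(\alpha)+O(1/\log(e^2K))$, and
\[
\tau^{-1}\le\big(1152K/(\alpha_+-\alpha)^2\big)^{p(\alpha_+)}
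=O\big(K^{p(\alpha)}\log^{2p(\alpha)}(2K)\big).
\]
For (ii), take $\alpha_+=\max\{2\alpha,1/\log(e^2\kappa)\}\le\frac12$, so that
$\chi\ge\frac12$. The function $p$ is convex, being the reciprocal of a positive
concave function, and thus $p(t)\le1+t$ on $[0,\frac12]$. Hence
$\tau^{-1}\le(64\kappa)^{1+\alpha_+}\le512e\,\kappa^{1+2\alpha}$. The logarithm in
Theorem~\ref{main-t} is $O(\log(2K))$ in the first case and $O(\log(2\kappa K))$ in
the second.
\end{proof}

\section{An algorithmic variant of critical order}\label{variant-s}

When $\mu>0$ and $\alpha$ is fixed, the margin $\alpha_+-\alpha$ costs a power of
$\log\kappa$ in Theorem~\ref{main-t}. We now dispense with this margin and take
$\cos(\beta\pi/2)=\alpha$. The term $\lambda\omega$ in \eqref{Pi}, unused so far,
will absorb the difference between $F(x_k)$ and $F(y_k)$. The variant uses
\begin{equation}\label{variant}
\begin{gathered}
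y_k=x_{k-1}\ \mbox{ in Step 1},\qquad\beta=\frac1{p(\alpha)},\qquad
\lambda=\frac{1-\alpha}{4},\\
\eta=\frac{\alpha\lambda^2}{L},\qquad
\tau=\Big(\frac{\eta\mu}{2}\Big)^{p(\alpha)},\qquad
\sigma=\tau^\beta-\lambda\tau .
\end{gathered}
\end{equation}
Concavity of $\arccos$ on $[0,1]$ gives $\beta\ge1-\alpha\ge\lambda$, so
\eqref{params} holds. The results of Section~\ref{props-s} do not depend on the
choice of $y_k$ and remain valid. We need one scalar inequality.

\stmt{lemma}{scalar-l}{With the choices \eqref{variant}, every $\omega\in\calC$
satisfies
\[
\Psi(\omega):=\re\Pi(\omega)
-\frac\alpha2\Big(\frac{|\Pi(\omega)|^2}{|\omega|^\beta}+|\omega|^\beta\Big)
\ge3\eta L|\omega|-\frac{\eta\mu}{2}.
\]}

\begin{proof}
Let $\varphi=|\arg\omega|<\pi/2$. Using
$|\Pi(\omega)|\le|\omega^\beta-\lambda\omega|$ and expanding the square,
\[
\Psi(\omega)+\sigma\ge
\Big[|\omega|^\beta(\cos\beta\varphi-\alpha)-\lambda|\omega|\cos\varphi\Big]
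+\alpha\lambda|\omega|\Big[\cos((1-\beta)\varphi)
-\frac\lambda2|\omega|^{1-\beta}\Big].
\]
The function $\varphi\mapsto\cos\beta\varphi$ is concave on $[0,\pi/2]$, with end
values $1$ and $\alpha$. Therefore
$\cos\beta\varphi-\alpha\ge(1-\alpha)(1-2\varphi/\pi)\ge(8\lambda/\pi)\cos\varphi$.
As $|\omega|^\beta\ge|\omega|/2$, the first bracket is nonnegative. The second is at
least $3\lambda$, because $\cos((1-\beta)\varphi)\ge\sqrt{1-\alpha^2}\ge4\lambda$
and $|\omega|^{1-\beta}\le2$. Finally, $\alpha\lambda^2=\eta L$ and
$\sigma\le\eta\mu/2$.
\end{proof}

\stmt{theorem}{variant-t}{Under AS.1--AS.3 with $\mu>0$, the variant
\eqref{variant} returns an $\epsilon$-approximate solution after at most
\[
2+2\Big(\frac{32\kappa}{\alpha(1-\alpha)^2}\Big)^{p(\alpha)}
\log\Big(\frac{102R}{\eta^2\mu\,\epsilon\sqrt\tau}\Big)
\]
iterations. The number of evaluations of $\bF$ is larger by at most
$\lceil\log_2(\varepsilon_0/\varepsilon_{\min})\rceil$.}

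\begin{proof}
Let iterations $1,\dots,N$ be completed. Put $s=A^{\beta/2}\xi$ and
$t=(A^{\beta/2})^*s$, and define
\[
Z=\big(\nr{\Pi(A)\xi}^2+\eta^2L^2\nr{(I-S)\xi}^2\big)^{1/2},\qquad
\Gamma=\nr{a}+\eta LR .
\]
Here $\Pi(\tau)=0$ and $\eta L\le\frac1{16}$, so $\Gamma\le2R/\sqrt\tau$. From
\eqref{rec} and $x-y=(I-S)\xi-(\xi_0,0,\dots,0)$ we have
\begin{equation}\label{ZG}
\eta\nr{\bphi}\le Z+\Gamma .
\end{equation}
Lemma~\ref{pars-l} and \eqref{circle} give
\begin{equation}\label{tZ}
\nr{t}^2\le\int|\omega|^\beta d\nu_s,\qquad
Z^2\le\int\Big(\frac{|\Pi(\omega)|^2}{|\omega|^\beta}
+4\eta^2L^2|\omega|\Big)d\nu_s .
\end{equation}
Since $|\Pi(\omega)|\le\frac32|\omega|^\beta$, these imply
$\nr{t}\le\sqrt2\nr{s}$ and $Z\le\sqrt8\nr{s}$.

Let $G(\omega)=(\omega-\tau)/(r\omega^{1/2})$. Then $|G(\omega)|^2\le2|\omega|$ on
$\calC$ and $A^{\beta/2}(I-S)=G(A)A^{(1+\beta)/2}$. Lemma~\ref{mono-l} with
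$\gamma=(1+\beta)/2$, followed by Lemma~\ref{pars-l}, yields
\begin{equation}\label{delay}
\begin{split}
\ip{(I-S)f}{t}&=\ip{A^{(1+\beta)/2}f}{G(A)^*s}\\
&\le L\nr{A^{1/2}s}\nr{G(A)^*s}\le\sqrt2L\int|\omega|\,d\nu_s .
\end{split}
\end{equation}
Next, set $e_k=F(x_{k-1})-\bF_k$. By \eqref{udef} and \eqref{rec},
\[
\eta u=-\Pi(A)\xi+\eta(I-S)f+\eta e+a-\eta(f_0,0,\dots,0),
\]
where $\|f_0\|\le LR$, and where $\eta\nr{e}\le\alpha(Z+\Gamma)$ by
\eqref{completed} and \eqref{ZG}. We take the inner product with $t$.
Lemma~\ref{mono-l} gives $\ip{u}{t}\ge\mu\nr{s}^2$, while
$\ip{\Pi(A)\xi}{t}=\ip{\Pi(A)s}{s}=\int\re\Pi\,d\nu_s$. With \eqref{delay}, this
leads to
\[
\eta\mu\nr{s}^2\le\int\big(\sqrt2\eta L|\omega|-\re\Pi(\omega)\big)d\nu_s
+\frac\alpha2\big(Z^2+\nr{t}^2\big)+2\Gamma\nr{t}.
\]
We insert \eqref{tZ}, note that $\sqrt2\eta L+2\alpha\eta^2L^2\le3\eta L$, and apply
Lemma~\ref{scalar-l}:
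\[
\eta\mu\nr{s}^2\le\int\big(3\eta L|\omega|-\Psi(\omega)\big)d\nu_s+2\Gamma\nr{t}
\le\frac{\eta\mu}{2}\nr{s}^2+2\sqrt2\,\Gamma\nr{s}.
\]
Thus $\nr{s}\le4\sqrt2\,\Gamma/(\eta\mu)$, and \eqref{ZG} gives
$\eta\nr{\bphi}\le17\Gamma/(\eta\mu)\le34R/(\eta\mu\sqrt\tau)$. The result now
follows from \eqref{lowphi}, the value of $\tau$ and Lemma~\ref{loop-l}.
\end{proof}

For fixed $\alpha$, the bound of this theorem is
$O\big(\kappa^{p(\alpha)}\log(2\kappa LR/\epsilon)\big)$.

\section{Sharpness of the complexity bounds}\label{lower-s}

We now take $B=0$ and $x_0=0$, and consider an arbitrary method whose only access
to $F$ is through values satisfying \eqref{polyak}, or equivalently
\eqref{carter}. Its queries $y_1,\dots,y_N$ and its output $y_{N+1}$ may be any
measurable functions of the earlier answers and of a random seed. The error may
depend on the index of the query, as it may in our upper bounds. We use the
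operators $F=(\nabla_{x'}\Phi,-\nabla_{x''}\Phi)$ of the min-max problems
\begin{equation}\label{saddle}
\min_{x'}\max_{x''}\ \Phi(x',x'')=\frac\mu2\|x'-x'_*\|^2
+(x'-x'_*)^TC(x''-x''_*)-\frac\mu2\|x''-x''_*\|^2 .
\end{equation}

The proof draws on known ideas. The reduction to polynomial approximation goes
back to Nemirovsky \cite{Nem}, and complex spectra were exploited for games in
\cite{Aziz}. Affine perturbations were combined with potential theory in
\cite{VG}, and random rotations are used as in \cite{WS}. What must be found is
the spectrum that matches our upper bounds. In this section,
\[
\beta=1/p(\alpha),\qquad\theta=\sqrt{1-\alpha^2}=\cos((1-\beta)\pi/2),\qquad
\Lambda=(\theta^2\kappa)^{p(\alpha)},
\]
and we assume that $\theta^2\kappa\ge2$, so that $\Lambda\ge2$.

\stmt{lemma}{poly-l}{For every $N$, there are finitely many $\psi_j\in\mathbb{C}$
and $m_j>0$ such that
\begin{equation}\label{atoms}
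\re\sqrt{\psi_j}\ge\theta\sqrt{|\psi_j|},\qquad
|\psi_j|\le\theta^2(L^2-\mu^2),\qquad
\sum_jm_j\Big(1+\frac{|\psi_j|}{\mu^2}\Big)\le\frac2\theta,
\end{equation}
and such that every polynomial $q$ of degree at most $N$ with $q(-\mu^2)=1$
satisfies
\begin{equation}\label{polyb}
\sum_jm_j|q(\psi_j)|^2\ge\tfrac14e^{-8N/\Lambda}.
\end{equation}}

\begin{proof}
On the right half-plane, define
\[
\psi(\zeta)=\frac{\mu^2(\Lambda^{2\beta}-1)}{1-(\Lambda/\zeta)^{2\beta}} .
\]
Then $\psi(1)=-\mu^2$. The only singularity of $\psi$ is a simple pole at
$\Lambda$, and $\psi$ extends continuously to the imaginary axis and to infinity.
At $\zeta=iy$ with $y\neq0$, the denominator equals $1+te^{\pm i(1-\beta)\pi}$,
where $t=(\Lambda/|y|)^{2\beta}$. Its argument is at most $(1-\beta)\pi$ in absolute
value. Its modulus is at least $\theta(1+t)$, as is seen by projecting on the
direction $e^{\pm i(1-\beta)\pi/2}$. Hence $\re\sqrt\psi\ge\theta\sqrt{|\psi|}$ on
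the imaginary axis, and
\[
|\psi(iy)|\le\frac{\mu^2(\theta^4\kappa^2-1)}{\theta}\le\theta^2(L^2-\mu^2),\qquad
|\psi(iy)|\le\frac{\mu^2|y|^{2\beta}}{\theta}\le\frac{\mu^2(1+y^2)}{\theta}.
\]
Let $m$ be the image of the measure $dy/(\pi(1+y^2)^2)$ under $y\mapsto\psi(iy)$.
The last bound gives $\int(1+|\psi|/\mu^2)\,dm\le2/\theta$. For $q$ as in the
statement, the function
\[
H(\zeta)=\frac{1}{1+\zeta}\Big(\frac{\Lambda-\zeta}{\Lambda+\zeta}\Big)^Nq(\psi(\zeta))
\]
is bounded and analytic in the half-plane, and continuous up to its boundary.
Poisson's formula at $\zeta=1$ and the Cauchy--Schwarz inequality give
\[
\int|q|^2dm=\int\frac{|H(iy)|^2}{\pi(1+y^2)}\,dy\ge|H(1)|^2
=\frac14\Big(\frac{\Lambda-1}{\Lambda+1}\Big)^{2N}\ge\frac14e^{-8N/\Lambda}.
\]
By Carath\'eodory's theorem, some finite positive combination of point masses in
the compact support of $m$ gives the same integrals as $m$ to the functions
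$|\psi|$ and $\psi^k\overline{\psi}^{\,l}$, $0\le k,l\le N$. It has the required
properties.
\end{proof}

\stmt{theorem}{lower-t}{Let $\alpha\in(0,1)$, $(1-\alpha^2)\kappa\ge2$, $R>0$ and
$N\ge1$. There is a dimension $n$ with the following property. For every method
using $N$ evaluations, there are a problem \eqref{saddle}, with $F$ $L$-Lipschitz
and $\mu$-strongly monotone and with $\|x_*\|=R$, and answers satisfying
\eqref{polyak}, such that, with probability at least $3/4$,
\[
\|F(y_{N+1})\|\ge\frac{\sqrt{1-\alpha^2}}{6}\,\mu R\,
\exp\Big(-\frac{4N}{((1-\alpha^2)\kappa)^{p(\alpha)}}\Big).
\]}

\begin{proof}
We first build a model problem. Let $J$ be the number of points in
Lemma~\ref{poly-l}, and regard $\mathbb{C}^J$ as $\R^{2J}$. Let
$\tilde d_j=\sqrt{\psi_j}$ and $d_j=|\tilde d_j|/\theta$. By \eqref{atoms},
$\mu^2+d_j^2\le L^2$ and
\[
|\tilde d_j-d_j|^2\le\theta^2d_j^2-2\theta^2d_j^2+d_j^2=\alpha^2d_j^2
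\le\alpha_-^2(\mu^2+d_j^2),\qquad\alpha_-:=\alpha\sqrt{1-\kappa^{-2}}<\alpha .
\]
With $D={\rm diag}(d_j)$ and $\tilde D={\rm diag}(\tilde d_j)$, define
$W(x',x'')=(Dx'',-Dx')$ and $\tilde W(x',x'')=(\tilde Dx'',-\tilde Dx')$. The map $W$
is skew-symmetric, and
$\|(\mu I+W)x\|^2=\sum_j(\mu^2+d_j^2)(|x'_j|^2+|x''_j|^2)$. Hence
\begin{equation}\label{model}
\|\mu I+W\|\le L,\qquad\|\tilde W\|\le L,\qquad
\|(\tilde W-W)x\|\le\alpha_-\|(\mu I+W)x\| .
\end{equation}
Let $v=(v',\tilde Dv'/\mu)$ with $v'=\varrho(\sqrt{m_j})_j$, where $\varrho>0$ is
such that $\|v\|=R$. By \eqref{atoms}, $\varrho^2\ge\theta R^2/2$. We have
$(\mu I+\tilde W)v=(h,0)$, where $h=(\mu^2I+\tilde D^2)v'/\mu$. Consider the real
subspaces
\[
\calK'_k={\rm span}\{\tilde D^{2l}h:0\le l<k\},\qquad
\calK_k=\calK_k'\times\tilde D\calK_k',
\]
and let $P_k$ be the orthogonal projector on $\calK_k$. Then $(h,0)\in\calK_1$ and
$\tilde W\calK_{k-1}\subseteq\calK_k$. If $x'\in\calK'_N$, then
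$v'-x'=q(\tilde D^2)v'$ for a polynomial $q$ as in Lemma~\ref{poly-l}. Thus
\eqref{polyb} gives
\begin{equation}\label{dist}
{\rm dist}(v,\calK_N)\ge\Delta:=\tfrac13\theta Re^{-4N/\Lambda}.
\end{equation}

We next embed the model in $\R^n$, with $n=2n'$. Let $U={\rm diag}(U',U'')$, where
$U'$ and $U''$ are independent uniformly distributed linear isometries from
$\R^{2J}$ into $\R^{n'}$. Set $x_*=Uv$ and
\[
F(y)=\mu(y-x_*)+UW(U^Ty-v).
\]
This is the operator of a problem \eqref{saddle} with the required constants, and
$U^TF(y)=(\mu I+W)(U^Ty-v)$. Consider the run in which the $k$-th answer is
\[
\tF_k=\mu(y_k-x_*)+U\tilde W(P_{k-1}U^Ty_k-v)
=\mu y_k+U\big(\tilde WP_{k-1}U^Ty_k-(h,0)\big).
\]
This answer involves $U$ only through $y_k$ and $UP_k$. By induction, $y_k$ is a
function of the seed and of $UP_{k-1}$. Given these, $U'$ maps each unit vector
orthogonal to $\calK'_{k-1}$ to a uniform unit vector in a subspace of dimension
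at least $n'-2J$, and similarly for $U''$. Hence $b_k=(I-P_{k-1})U^Ty_k$ has
conditional mean square at most $2J\|y_k\|^2/(n'-2J)$. For any fixed $t>0$,
Markov's inequality then shows that, if $n'$ is large enough, the event
\begin{equation}\label{event}
\|b_k\|\le t\|y_k\|\qquad(k=1,\dots,N+1)
\end{equation}
has probability at least $3/4$.

Suppose that \eqref{event} holds. By \eqref{dist},
\[
\|y_k-x_*\|\ge\|U^Ty_k-v\|\ge\Delta-t(\|y_k-x_*\|+R).
\]
For $t$ small enough, it follows that $\|y_k-x_*\|\ge\Delta/2$ for all $k\le N+1$.
Since $\|F(y_k)\|\ge\mu\|y_k-x_*\|$, this gives the stated bound at $y_{N+1}$. It
also gives $\|b_k\|\le t(1+2R/\Delta)\|F(y_k)\|/\mu$. Then, by \eqref{model},
\[
\|\tF_k-F(y_k)\|\le\|(\tilde W-W)(U^Ty_k-v)\|+\|\tilde Wb_k\|
\le\big(\alpha_-+t\kappa(1+2R/\Delta)\big)\|F(y_k)\| ,
\]
so that all answers satisfy \eqref{polyak} if $t$ is small enough. The choices of
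$t$ and $n'$ do not depend on the method.

Finally, let the oracle return $\tF_k$ when this vector satisfies \eqref{polyak},
and $F(y_k)$ otherwise. This oracle is always admissible, and it produces the run
above on the event \eqref{event}. By averaging, that event has probability at least
$3/4$ over the seed for some fixed $U$.
\end{proof}

Our upper and lower bounds may now be combined. By the \emph{complexity} we mean
the least number of evaluations satisfying \eqref{polyak} that ensures
$\|F(x)\|\le\epsilon$ with probability at least $1/2$, in every dimension and for
every problem satisfying AS.1--AS.3 with $B=0$.

\stmt{corollary}{final-c}{\mbox{}
\begin{enumerate}
\item[(i)] For fixed $\alpha$ and $\mu=0$, the complexity is of order
$(LR/\epsilon)^{p(\alpha)}$, up to logarithmic factors, as $LR/\epsilon\to\infty$.
\item[(ii)] For fixed $\alpha$, large $\kappa$ and $\epsilon\le\mu R/\kappa$, it is
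$\Theta\big(\kappa^{p(\alpha)}\log(\mu R/\epsilon)\big)$.
\item[(iii)] If $\kappa\to\infty$, $\alpha$ depends on $\kappa$ and
$\epsilon\le\mu R/\kappa$, it is $O(\kappa\log(\mu R/\epsilon))$ if and only if
$\alpha=O(1/\log\kappa)$.
\end{enumerate}}

\begin{proof}
The upper bounds are Corollary~\ref{main-c}(i), Theorem~\ref{variant-t} and
Corollary~\ref{main-c}(ii), since $\epsilon\le\mu R/\kappa$ implies
$\kappa LR/\epsilon\le(\mu R/\epsilon)^3$. By Theorem~\ref{lower-t}, at least
$\frac14\Lambda\log(\theta\mu R/(6\epsilon))$ evaluations are needed. This proves
(ii), and also (i) on choosing $\mu=18\epsilon/(\theta R)$ in that theorem. For
(iii), apply it with $\alpha_0=\min\{\alpha,\frac12\}$ in place of $\alpha$. As
$p(\alpha_0)\ge1+2\alpha_0/\pi$, we have $\Lambda\ge(3\kappa/4)^{1+2\alpha_0/\pi}$,
which is $O(\kappa)$ only if $\alpha\log\kappa$ remains bounded.
\end{proof}

\section{Discussion}\label{discuss-s}

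Suppose that the tolerance in \eqref{oracle} cannot be reduced below some
$\delta>0$. Any target $\epsilon>(1+\sqrt2)\delta$ remains attainable, because the
choice $\alpha=\sqrt2\,\delta/(\epsilon-\delta)$ gives $\varepsilon_{\min}=\delta$.
Ignoring logarithms, Corollary~\ref{main-c} delivers a certified residual of
$3\delta$ in $O((LR/\delta)^2)$ evaluations, and one of $100\delta$ in
$O((LR/\delta)^{1.01})$ evaluations. No method can certify a residual below
$\delta$, since the scalar operators $Lx+\delta$ and $Lx-\delta$ may both be reported
as $Lx$. The level of residual that can be reached at polynomial cost is therefore
the error level itself, up to an absolute constant.

The same observation applies to problems that are only close to monotone. If an
arbitrary, possibly discontinuous, map is uniformly within $\delta$ of some unknown
$F$ satisfying AS.1--AS.3, running the algorithm on that map gives a point where its
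own residual is at most $4\delta$.

Another consequence concerns fixed points. If $T$ is nonexpansive, then $F=I-T$ is
monotone and $2$-Lipschitz, and \eqref{carter} reads
\[
\|\overline T(x)-T(x)\|\le\alpha\|\overline T(x)-x\| .
\]
When $T$ is a resolvent, this is Rockafellar's criterion (B) \cite{Rock}, with a
constant $\alpha$ instead of a summable sequence. Our results thus allow any constant
tolerance below one in this criterion, without the exact operator value needed by
the correction step of \cite{SS}.

\section{Conclusion and perspectives}\label{concl-s}

We have shown that monotone inclusions can be solved at a polynomial,
dimension-free cost from evaluations of any fixed relative accuracy $\alpha<1$, and
that the optimal exponent is $\pi/(2\arccos\alpha)$. For strongly monotone problems
and small $\epsilon$, the upper and lower bounds agree up to a factor depending only
on $\alpha$.

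Some questions remain. Without strong monotonicity, our bounds differ by a power of
$\log(LR/\epsilon)$. The lower bound concerns relative errors, and we do not claim
that the exponents of Section~\ref{discuss-s} are optimal for uniformly bounded
absolute errors. Finally, the algorithm uses the constants $L$, $\mu$ and $R$, and it
stores all past iterates. Approximating its weights by a short sum of geometric
sequences is a natural way to reduce this storage, and would be the first step
towards numerical tests.

\end{document}
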